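\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\stat}[1]{\vskip 0.3cm{\bf #1}}
\newcommand{\prf}{\vskip 0.3cm{\sc Proof. }}

\begin{document}

\centerline{\bf Embedding criteria for weighted Sobolev spaces}
\centerline{\bf on non-smooth domains}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT.}
\bigskip
{\small We obtain necessary and sufficient conditions for boundedness and for
compactness of the embedding $W^m_p(D,w)\hookrightarrow L_s(D,w)$,
$1<p<s<\infty$, for every order $m$ and every Muckenhoupt $A_p$-weight $w$.
Here $D$ is any bounded finitely connected plane domain, or any bounded Gromov
hyperbolic or John domain in $\mathbb R^n$. The conditions are explicit sums
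over a tree of dyadic cubes. For homogeneous spaces the target measure is
arbitrary, and for $m=1$ all exponents $1\leq s<\infty$ are covered. In
particular, we characterize the bounded simply connected plane domains that
support the $p$-Poincar\'e inequality. The criteria also hold on anisotropic
H\"older cusps, for weights satisfying the $A_p$-condition relative to the cusp.
For general domains we strengthen the embedding theorem of Gol'dshtein and
Ukhlov: its integral conditions give compactness at the limiting exponent, and
their weak-type versions suffice for boundedness.}

\head{Introduction}

Solvability and spectral properties of degenerate elliptic boundary problems
are governed by embedding operators of weighted Sobolev spaces. On a non-smooth
domain these operators depend jointly on the weight and on the boundary
singularities. Gol'dshtein and Ukhlov [1], developing the method of [2], gave
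sufficient conditions for boundedness and compactness of
$W^1_p(D,w)\hookrightarrow L_s(D,w)$, where $s\geq p$ and $w\in A_p$. Their main
result [1, Theorem~5] requires a homeomorphism of a regular domain onto $D$
whose weighted distortion and weighted Jacobian have prescribed integrability.
Recent developments of this method can be found in [3, 4]. Our aim is to replace
such conditions by necessary and sufficient ones.

For first order spaces Maz'ya's criteria [5] apply to every domain, but they
involve capacities of arbitrary subsets. Limiting exponents are known for peaks
and for domains with cone type conditions [6--8]. Chains of cubes and Hardy
inequalities on trees provide sufficient conditions in many other cases
[9--13], and Evans and Harris [14] obtained criteria for domains parametrized
over a tree (generalized ridged domains). For domains with a separation
property, which include simply connected plane domains, Buckley and Koskela
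[15, 16] characterized the classical embeddings; for instance, the embedding
with $s=np/(n-p)$ holds only in John domains. See [17] for a version with
distance weights. If $n=p=2$, $m=1$ and $w=1$, conformal invariance reduces the
problem on a simply connected domain to the disc, where tree conditions for
Carleson measures are available [18]. To our knowledge, no geometric criterion
was known for general $p$ and $s$ on arbitrary simply connected plane domains,
even for $m=1$ and $w=1$.

We prove such a criterion for all $m$ and all $A_p$-weights. Let $D$ be a bounded
Gromov hyperbolic domain. Join its Whitney cubes to a largest one by a tree of
shortest chains, and continue the tree by dyadic subdivision of each cube. Write
$P\preceq Q$ if $P$ lies on the path from the root to $Q$. Let $S(Q)$ be the
union of the cubes $R\succeq Q$, and let $x_P$, $\ell_P$ be the centre and the
side of $P$. Then, for $1<p<s<\infty$, the embedding
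$W^m_p(D,w)\hookrightarrow L_s(D,w)$ is bounded if and only if the numbers
$$
\int\limits_{S(Q)}\biggl(\sum_{P\preceq Q}(\ell_P+|x-x_P|)^{(m-1)p'}
\Bigl(\frac{\ell_P^{p}}{w(P)}\Bigr)^{p'-1}\biggr)^{s/p'}w(x)\,dx
$$
are bounded, and it is compact if and only if they tend to zero.

The proof compares the embedding operator $i$ with a Hardy operator $H$ on the
tree $T$:
$$
\begin{array}{ccc}
L^m_p(D,w)&\rightleftarrows&\ell_p(T)\\
i\downarrow&&\downarrow H\\
L_s(D,\mu)&=&L_s(D,\mu)
\end{array}
$$
The passage from functions to sequences combines the usual chain argument with
a form of Wolff's inequality [19]. The main point is the passage back. We cut
the domain by separating balls, as in [15], and add up the resulting test
functions by Bojarski's lemma [20]. Related higher order test functions were
used for extension problems in [21]. For $m=1$ the conditions for boundedness of
$H$ are those of [18] and [22], and we include short proofs. For $m>1$ we adapt
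the argument of Christ and Kiselev [23] to trees and remove cancellations by a
finite-dimensional argument.

The paper is organized as follows. In section 1 we define separating trees and
construct them. Section 2 contains the comparison with $H$. In section 3 we
prove the criteria (Theorems 2--4) and apply them to Gromov hyperbolic domains
and to H\"older cusps. In section 4 we strengthen [1, Theorem~5] for all domains
considered there; in that generality our condition is only sufficient. Section 5
treats a degenerate Neumann problem. The cases left open are listed in Remark~2.

\head{1.~Weighted spaces and separating trees}

Throughout, $D\subset\mathbb R^n$, $n\geq2$, is a bounded domain, $m\geq1$ is an
integer, $1<p<\infty$ and $p'=p/(p-1)$. We write $\langle f\rangle_E$ for the
Lebesgue mean of $f$ over $E$, and $w(E)=\int_Ew\,dx$.

Fix an open set $X\supset D$ on which Lebesgue measure is doubling:
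$|X\cap B(x,2r)|\leq C_X|X\cap B(x,r)|$ for $x\in X$, $r>0$. The main case is
$X=\mathbb R^n$; another choice is needed only for anisotropic cusps. A weight
$w$ belongs to $A_p(X)$ if
$$
[w]=\sup_B\,\langle w\rangle_{X\cap B}\,
\langle w^{1-p'}\rangle_{X\cap B}^{p-1}<\infty ,
$$
where $B$ runs over balls centred in $X$. In sections 1--3 we assume that
$w\in A_p(X)$. By the H\"older inequality, $L_p(D,w)\subset L_1(D)$ and
\begin{equation}\label{ap}
w(X\cap B)\leq[w]\bigl(|X\cap B|/|E|\bigr)^p\,w(E),\qquad E\subset X\cap B .
\end{equation}
Thus $w\,dx$ is doubling on $X$, and the non-centred maximal operator $M_w$ of
this measure is bounded in $L_{p'}(X,w)$. The non-centred Hardy--Littlewood
maximal operator $M$ of $X$ is bounded in $L_p(X,w)$ [24].

The space $W^m_p(D,w)$ carries the norm
$$
\|u\|_W=\|u\mid L_p(D,w)\|+\|\nabla^mu\mid L_p(D,w)\| ,
$$
and smooth functions are dense in it (see [1, Theorem~1]; the argument is
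local). Let $\mu$ be a finite Borel measure on $D$. We call an embedding into
$L_s(D,\mu)$ bounded (compact) if the $C^\infty(D)$-functions of the unit ball
form a bounded (precompact) subset of $L_s(D,\mu)$. For absolutely continuous
$\mu$ this is the usual notion.

Let $T$ be a rooted tree in which every vertex has finitely many children. Its
vertices, called cells, are Borel sets $Q\subset D$, each with a marked point
$x_Q\in Q$ and a size $\ell_Q>0$. Denote the root by $Q_0$, the parent of $Q$ by
$\widehat Q$, and the depth of $Q$ by $h(Q)$, so that $h(Q_0)=0$. We write
$P\preceq Q$ if $P$ lies on the path from $Q_0$ to $Q$, ends included. Put
$Q^*=Q\cup\widehat Q$ and $Q_0^*=Q_0$. The set $S(Q)=\bigcup_{R\succeq Q}R$ is
the shadow of $Q$.

\stat{Definition~1.} We call $T$ a separating tree if the following holds for
some $\lambda\geq1$, with $B_Q=\overline{B(x_Q,\lambda\ell_Q)}$.

(T1) Each cell is either principal or inner. The principal cells form a subtree
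containing the root, and they partition $D$. Every cell $Q$ is partitioned by
its inner children, which have size $\ell_Q/2$.

(T2) For every $Q$ we have $Q^*\subset B_Q$ and
$|X\cap B(x_Q,\ell_Q)|\leq\lambda|Q|$, and $Q_0$ contains a ball of radius
$\ell_Q/\lambda$. Also $\ell_Q\leq\lambda\ell_{\widehat Q}$ for $Q\neq Q_0$.

(T3) For every $Q$ and every $u\in C^\infty(D)$,
$$
\inf_{c\in\mathbb R}\int_{Q^*}|u-c|\,dx\leq\lambda\ell_Q\int_{Q^*}|\nabla u|\,dx .
$$

(T4) If $Q$ is principal, every curve in $D$ from $S(Q)$ to $Q_0$ meets $B_Q$.
\vskip 0.3cm

By (T2), doubling and (\ref{ap}),
\begin{equation}\label{vol}
|Q|\approx|\widehat Q|\approx|X\cap3B_Q|,\qquad w(Q)\approx w(X\cap3B_Q).
\end{equation}
Here, in Lemmas 1, 2 and in Theorems 2, 3, the constants $C$ and those implicit
in $\approx$ depend only on $n,m,p,s,\lambda,[w],C_X$.

The shadows of the children of $Q$ partition $S(Q)$. Hence the cells with
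$x\in S(Q)$ form an infinite branch, the branch of $x$. It consists of finitely
many principal cells followed by inner cells shrinking to $x$.

All limits over cells are taken as $h(Q)\to\infty$. We have $\ell_Q\to0$,
because cells of size at least $\varepsilon$ have measure bounded below, and so
by (T1) there are finitely many of them. If $\mu$ has no atoms, then
\begin{equation}\label{small}
\mu(S(Q))\to0 .
\end{equation}
Otherwise K\"onig's lemma would give an infinite branch whose shadows have an
intersection of positive measure. But this intersection contains at most one
point.

Recall that $D$ is called Gromov hyperbolic if it is a Gromov hyperbolic space
in the quasihyperbolic metric $|dx|/d(x)$, where $d(x)=\dist(x,\partial D)$.
Finitely connected plane domains and quasiconformal images of uniform domains,
in particular of the ball, are Gromov hyperbolic (see [25, 26]). As in [1, 2],
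the domain with an anisotropic H\"older singularity is
$$
H_g=\{x:\ 0<x_n<1,\ \ 0<x_i<x_n^{\gamma_i},\ i=1,\dots,n-1\},
$$
where $\gamma_i\geq1$. We put $\gamma=1+\gamma_1+\dots+\gamma_{n-1}$.

\stat{Theorem~1.} A separating tree exists in each of the following cases:

1) $D$ is Gromov hyperbolic and $X=\mathbb R^n$;

2) $D$ is a John domain and $X=\mathbb R^n$;

3) $D=X=H_g$;

4) $D=H_g$, $\gamma_1=\dots=\gamma_{n-1}$ and $X=\mathbb R^n$.

\prf 1) The principal cells are the half-open dyadic Whitney cubes of $D$, and
the inner cells are their proper dyadic subcubes. We take the centre and the
side length as $x_Q$ and $\ell_Q$. Call two Whitney cubes neighbours if their
closures meet in an $(n-1)$-dimensional set. Let $Q_0$ be a largest Whitney
cube. As the parent of any other Whitney cube choose a neighbour which is one
step closer to $Q_0$ in the graph of neighbours. Properties (T1) and (T2) are
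clear. Property (T3) holds because $Q^*$ has finitely many shapes up to
similarity.

For (T4) we use the ball separation theorem ([25], [27, Theorem~0.1]): if $z$
lies on a quasihyperbolic geodesic with ends $x,y$ in a Gromov hyperbolic
domain, then every curve joining $x$ and $y$ in the domain meets $B(z,Cd(z))$.
Let $Q\preceq R$ be Whitney cubes, $x\in R$ and $y\in Q_0$. The map
$P\mapsto x_P$ is a rough quasi-isometry of the graph of neighbours into $D$
with the quasihyperbolic metric. Therefore $y$, the points $x_P$ with
$P\preceq R$, and $x$ form a quasigeodesic with constants depending only on $n$.
By stability of quasigeodesics [28, III.H.1.7], $x_Q$ is at bounded
quasihyperbolic distance from a point $z$ of a geodesic with ends $x,y$. Then
$|z-x_Q|+d(z)\leq C\ell_Q$, and (T4) holds for large $\lambda$.

2) By [29], the Whitney cubes of a John domain can be arranged in a tree in
which each cube is a neighbour of its parent and $S(Q)\subset CQ$. We add the
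same inner cells as before. Now (T4) is trivial, and the condition on $Q_0$ in
(T2) follows from $D\subset CQ_0$.

3), 4) Put $\kappa=1$ in case 3) and $\kappa=\gamma_1$ in case 4). Let $t_0=1$
and $t_{k+1}=t_k-t_k^\kappa/2$. The principal cells are
$$
P_k=H_g\cap\{t_{k+1}\leq x_n<t_k\},\qquad
\ell_{P_k}=t_k^\kappa/2,\qquad\widehat P_{k+1}=P_k .
$$
In the coordinates $z_i=x_ix_n^{-\gamma_i}$, $t=x_n$, the cell $P_k$ is a box.
Its inner cells of size $\ell$ are the dyadic subboxes with $t$-edge $\ell$ and
$z_i$-edges $\zeta_i$, where $\zeta_i$ is the largest integer power of $2$ not
exceeding $\min\{1,2\ell t_k^{-\gamma_i}\}$.

For a cell $Q\subset P_k$ of size $\ell$, the set $Q^*$ is also a box in these
coordinates. On it $|\partial x/\partial t|\leq C$,
$\zeta_i|\partial x/\partial z_i|\leq C\ell$, and the Jacobian is comparable to
$t_k^{\gamma-1}$. Hence $\diam Q^*\leq C\ell$, the Poincar\'e inequality for a
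box gives (T3), and
\begin{equation}\label{cell}
|Q|\approx\ell\prod_{i<n}\min\{\ell,t_k^{\gamma_i}\}.
\end{equation}
A curve from $S(P_k)$ to $P_0$ meets $P_k$, which gives (T4). In case 4) we have
$|Q|\approx\ell^n$, which gives (T2). In case 3) both (T2) and doubling follow
from
\begin{equation}\label{ball}
|H_g\cap B(x,r)|\approx r\prod_{i<n}\min\{r,(x_n+r)^{\gamma_i}\},
\qquad x\in H_g,\ \ 0<r\leq1 .
\end{equation}
The upper bound here is evident. If $r\leq2\sqrt n\,x_n$, the ball contains a
cell $Q\ni x$ of size comparable to $r$. Otherwise it contains
$H_g\cap\{y_n<r/(2\sqrt n)\}$. This proves the lower bound.

\head{2.~Reduction to a Hardy operator}

In sections 2 and 3 we fix a separating tree $T$. The space $L^m_p(D,w)$ of
functions with $\nabla^mu\in L_p(D,w)$ is normed by
$$
\|u\|_L=\|\nabla^mu\mid L_p(D,w)\|+\ell_{Q_0}^{-m}\|u\mid L_p(Q_0,w)\| .
$$
For a cell $Q$ put
$$
r_Q=\Bigl(\frac{\ell_Q^p}{w(Q)}\Bigr)^{1/(p-1)},\qquad
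K_Q(x)=(\ell_Q+|x-x_Q|)^{m-1}.
$$
For a sequence $a=(a_Q)_{Q\in T}$ define
$$
\|a\|^p=\sum_Q|a_Q|^pr_Q^{1-p}=\sum_Q\frac{|a_Q|^p}{\ell_Q^p}\,w(Q),\qquad
Ha=\sum_Qa_QK_Q\chi_{S(Q)} .
$$

\stat{Lemma~1.} There are linear operators $E_N$, $N\geq0$, of finite rank, with
$E_0=0$, having the following property. If $u\in C^\infty(D)\cap L^m_p(D,w)$,
then $\sup_D|E_Nu|\leq C_N\|u\|_L$, and there is a sequence $a\geq0$, supported
on cells of depth at least $N$, such that
$$
|u-E_Nu|\leq Ha\ \text{ everywhere in }D,\qquad\|a\|\leq C\|u\|_L .
$$
Moreover, $\|u\mid L_p(R,w)\|\leq C_R\|u\|_L$ for every principal cell $R$.

\prf Let $f=|\nabla^mu|$ in $D$ and $f=0$ in $X\setminus D$. Put
$f_Q=\inf_QMf$. By (\ref{vol}), $\langle f\rangle_{Q^*}\leq Cf_Q$. By (T3) all
derivatives of $u$ of order less than $m$ are summable on $Q^*$. Let $\pi_Q$ be
the polynomial of degree less than $m$ with
$\int_QD^\alpha(u-\pi_Q)\,dx=0$ for $|\alpha|<m$.

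By (\ref{vol}), at the cost of a constant factor, one can take as $c$ in (T3)
the mean over $P$, where $P=Q$ or $P=\widehat Q$. Iteration gives
$$
\langle|\nabla^j(u-\pi_P)|\rangle_{Q^*}\leq C\ell_Q^{m-j}f_Q,\qquad0\leq j<m .
$$
So $\pi=\pi_Q-\pi_{\widehat Q}$ satisfies
$\langle|\nabla^j\pi|\rangle_{Q^*}\leq C\ell_Q^{m-j}f_Q$. Since $\nabla^m\pi=0$ and
$$
\sup_{B_Q}|\nabla^j\pi|\leq\langle|\nabla^j\pi|\rangle_{Q^*}
+C\ell_Q\sup_{B_Q}|\nabla^{j+1}\pi| ,
$$
descending induction gives $|\nabla^j\pi(x_Q)|\leq C\ell_Q^{m-j}f_Q$. By Taylor's
formula,
\begin{equation}\label{diff}
|\pi_Q-\pi_{\widehat Q}|\leq C\ell_Qf_QK_Q\quad\text{in }\mathbb R^n,
\qquad Q\neq Q_0 .
\end{equation}
Because $Q_0$ contains a ball of radius $\ell_{Q_0}/\lambda$, we also have
\begin{equation}\label{root}
|\pi_{Q_0}|\leq C\ell_{Q_0}^{1-m}\langle|\pi_{Q_0}|\rangle_{Q_0}K_{Q_0}
\leq C\ell_{Q_0}\bigl(f_{Q_0}+\ell_{Q_0}^{-m}\langle|u|\rangle_{Q_0}\bigr)K_{Q_0}.
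\end{equation}

Put $E_Nu=\sum_{h(Q)=N-1}\pi_Q\chi_{S(Q)}$ and $\pi_{\widehat Q_0}=0$. As $u$ is
smooth, $\pi_Q(x)\to u(x)$ along the branch of $x$. Therefore
$$
u-E_Nu=\sum_{h(Q)\geq N}(\pi_Q-\pi_{\widehat Q})\chi_{S(Q)} .
$$
For a principal cell $Q$ of depth at least $N$, let $a_Q$ be the coefficient of
$K_Q$ on the right of (\ref{diff}) or (\ref{root}). These cells are disjoint, so
$\sum f_Q^pw(Q)\leq\int_X(Mf)^pw\,dx$. The $A_p$-condition gives
$\langle|u|\rangle_{Q_0}^pw(Q_0)\leq C\int_{Q_0}|u|^pw\,dx$. Thus the principal
cells contribute at most $C\|u\|_L^p$ to $\|a\|^p$.

On an inner cell $Q=S(Q)$ we have $K_Q\approx\ell_Q^{m-1}$. For $j\in\mathbb Z$
let $\mathcal F_j$ be the family of maximal (by inclusion) inner cells with
$h(Q)\geq N$ and $f_Q>2^j$. Summing over inner cells of depth at least $N$, we get
$$
\sum_Q\ell_Q^mf_Q\chi_Q\leq\sum_j2^j\sum_{f_Q>2^j}\ell_Q^m\chi_Q
\leq2\sum_j2^j\sum_{Q\in\mathcal F_j}\ell_Q^m\chi_Q .
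$$
So for inner cells we can take $a_Q=C\ell_Q\sum_{j:\,Q\in\mathcal F_j}2^j$. The
last sum is at most twice its largest term, and the cells of $\mathcal F_j$ are
disjoint. Hence the inner cells contribute to $\|a\|^p$ at most
$$
C\sum_j2^{jp}\sum_{Q\in\mathcal F_j}w(Q)\leq C\sum_j2^{jp}w(\{Mf>2^j\})
\leq C\|u\|_L^p .
$$

Finally, (\ref{diff}) and (\ref{root}) give $\sup_D|\pi_Q|\leq C_Q\|u\|_L$ for
each $Q$, and summation of (\ref{diff}) over inner cells gives
\begin{equation}\label{loc}
|u-\pi_R|\leq C\ell_R^mMf\quad\text{on every principal cell }R .
\end{equation}
The two remaining assertions follow.
\vskip 0.3cm

For the converse construction introduce the polynomials
$$
\xi_{P,0}(x)=\ell_P^{m-1},\qquad
\xi_{P,i}(x)=(x_i-x_{P,i})^{m-1},\quad i=1,\dots,n .
$$

\stat{Lemma~2.} Let $a$ be a finitely supported real sequence.

1) If $a$ is supported on a path $\{P:P\preceq Q\}$ and $0\leq i\leq n$, there is
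a bounded $u\in C^\infty(D)$ with $u=\sum_Pa_P\xi_{P,i}$ on $S(Q)$ and
$\|u\|_L\leq C\|a\|$.

2) If $m=1$ and $a\geq0$, there is a bounded $u\in C^\infty(D)$ with $u\geq Ha$
in $D$ and $\|u\|_L\leq C\|a\|$.

\prf We may assume $a\neq0$. Write $\xi_P=\xi_{P,i}$ (in part 2, $\xi_P=1$) and
$b_P=|a_P|/\ell_P$. Choose smooth functions $0\leq\eta_P\leq1$, equal to $1$ on
$2B_P$ and supported in $3B_P$, with $|\nabla^j\eta_P|\leq C\ell_P^{-j}$ for
$j\leq m$.

Let $P$ be principal, and let $U_P$ be the union of the components of
$D\setminus B_P$ that meet $S(P)$. Put $\psi_P=1$ on $U_P$ and $\psi_P=\eta_P$ on
$D\setminus U_P$. This function is smooth in $D$, since it equals $1$ on
$D\cap2B_P$ and is smooth on each component of $D\setminus B_P$. It equals $1$ on
$S(P)$ and is locally constant outside $3B_P$. By (T4) it vanishes on
$Q_0\setminus3B_P$. Since $\deg\xi_P<m$ and $\ell_P\leq C\ell_{Q_0}$,
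$$
|\nabla^m(\xi_P\psi_P)|+\ell_{Q_0}^{-m}|\xi_P\psi_P|\chi_{Q_0}
\leq C\ell_P^{-1}\chi_{3B_P}.
$$
Put $u_0=\sum a_P\xi_P\psi_P$, the sum being taken over principal cells. Following
[20], take $\phi\geq0$ of norm one in $L_{p'}(X,w)$. By (\ref{vol}) and
disjointness of principal cells,
$$
\int_X\phi\sum b_P\chi_{3B_P}\,w\,dx\leq C\sum b_Pw(P)\inf_PM_w\phi
\leq C\int_XM_w\phi\sum b_P\chi_P\,w\,dx\leq C\|a\| .
$$
By duality, $\|u_0\|_L\leq C\|a\|$.

For any cell $R$ put $v_R=\sum a_P\xi_P\eta_P$, the sum being now taken over inner
cells $P\preceq R$. Let $G=\max_Pb_P\chi_{3B_P}$. By (\ref{vol}),
$\|G\mid L_p(D,w)\|\leq C\|a\|$. For the cells in this sum $x_R\in B_P$, so
$\nabla^m(\xi_P\eta_P)(x)\neq0$ only if
$\lambda\ell_P\leq|x-x_R|\leq4\lambda\ell_P$. For a given $x$ this holds for at
most three of them. Hence
\begin{equation}\label{vr}
|\nabla^mv_R|\leq CG,\qquad|v_R|\leq CG\sum\ell_P^m\leq C\ell_{Q_0}^mG .
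\end{equation}
Part 1) follows with $u=u_0+v_Q$.

For part 2) take $N$ larger than the depth of every cell in the support of $a$,
and put
$$
v=\varepsilon\log\sum_{h(R)=N}e^{v_R/\varepsilon},\qquad u=u_0+v .
$$
Then $v\geq\max_Rv_R$, and so $u\geq Ha$. At each point $\nabla v$ is a convex
combination of the vectors $\nabla v_R$, so $|\nabla v|\leq CG$. Finally,
$v\to\max_Rv_R$ uniformly as $\varepsilon\to0$. By (\ref{vr}),
$\|v\|_L\leq C\|a\|$ for small $\varepsilon>0$.

\head{3.~Criteria for boundedness and compactness}

Denote by $\|H\|_N$ the norm of $H$ as an operator into $L_s(D,\mu)$ on
sequences supported on cells of depth at least $N$. By Lemma~1, the embedding
operator $i:L^m_p(D,w)\hookrightarrow L_s(D,\mu)$ satisfies
\begin{equation}\label{up}
\|i-E_N\|\leq C\|H\|_N .
\end{equation}
Thus $\|i\|\leq C\|H\|_0$, and $i$ is compact if $\|H\|_N\to0$. For lower bounds put
$$
\mathcal N(E)=\sup\{\|u\mid L_s(E,\mu)\|:\ u\in C^\infty(D)
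\text{ is bounded},\ \|u\|_L\leq1\}.
$$
Clearly $\mathcal N(E)\leq\|i\|$. If $i$ is compact and $\mu$ has no atoms, then
$\mathcal N(S(Q))\to0$ by (\ref{small}) and uniform integrability.

\stat{Theorem~2.} Let $D$ have a separating tree, $w\in A_p(X)$, $m\geq1$ and
$1<p<s<\infty$. For a finite Borel measure $\mu$ on $D$ put
$$
A_Q=\biggl(\int\limits_{S(Q)}\Bigl(\sum_{P\preceq Q}r_PK_P(x)^{p'}\Bigr)^{s/p'}
d\mu(x)\biggr)^{1/s}.
$$
The operator $i:L^m_p(D,w)\hookrightarrow L_s(D,\mu)$ is bounded if and only if
$\sup A_Q<\infty$, and $\|i\|\approx\sup A_Q$. If $\mu$ has no atoms, then $i$ is
compact if and only if $A_Q\to0$.

\prf {\it Sufficiency.} Fix a cell $R$. Put $A=\sup_{Q\succeq R}A_Q$ and
$\Lambda=(1-2^{1/s-1/p})^{-1}$. We claim that
\begin{equation}\label{ck}
\|Ha\mid L_s(D,\mu)\|\leq\Lambda A\|a\|
\end{equation}
for every $a\geq0$ with finite support in $\{P:P\succeq R\}$. We use induction on
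the number of nonzero terms, the case $a=0$ being trivial.

Let $\|a\|=1$. Choose a cell $Q\succeq R$ of greatest depth with
$\sum_{P\succeq Q}a_P^pr_P^{1-p}>1/2$, and let $R_1,R_2,\dots$ be its children.
Let $a^0$ be the restriction of $a$ to $\{P:P\not\succeq Q\}$, and let $a^j$,
$j\geq1$, be its restriction to $\{P:P\succeq R_j\}$. Then $\|a^j\|^p\leq1/2$ for
all $j\geq0$, and $\sum_j\|a^j\|^p\leq1$. In particular, each $a^j$ has fewer
nonzero terms than $a$. We have
$$
Ha=\chi_{S(Q)}\sum_{P\preceq Q}a_PK_P
+\Bigl(\chi_{D\setminus S(Q)}Ha^0+\sum_{j\geq1}Ha^j\Bigr).
$$
By the H\"older inequality the first term has norm at most $A_Q$. The functions
in parentheses vanish outside pairwise disjoint sets. So the induction
hypothesis gives
$$
\|Ha\mid L_s(D,\mu)\|\leq A+\Lambda A\Bigl(\sum_{j\geq0}\|a^j\|^s\Bigr)^{1/s}
\leq A+\Lambda A\,2^{1/s-1/p}=\Lambda A .
$$
This proves (\ref{ck}), which extends to infinite supports by monotone
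convergence. The shadows of the cells $R$ of depth $N$ are disjoint and $s>p$.
Hence $\|H\|_N\leq\Lambda\sup_{h(Q)\geq N}A_Q$, and (\ref{up}) applies.

{\it Necessity.} It is enough to show that $A_Q\leq C\mathcal N(S(Q))$. Fix $Q$ and
$0\leq i\leq n$, and consider
$$
\mathcal K=\Bigl\{\sum_{P\preceq Q}a_P\xi_{P,i}:\ \|a\|\leq1\Bigr\}.
$$
This is a compact set of polynomials in one variable of degree less than $m$, so
its span has dimension $d\leq m$. Choose $f_1,\dots,f_d\in\mathcal K$ maximizing
the absolute value of the determinant on this span (an Auerbach basis). By
Cramer's rule every $f\in\mathcal K$ equals $\sum c_jf_j$ with $|c_j|\leq1$.
Therefore, at every point $x$,
$$
\Bigl(\sum_{P\preceq Q}r_P|\xi_{P,i}(x)|^{p'}\Bigr)^{1/p'}
=\sup_{f\in\mathcal K}|f(x)|\leq\sum_{j=1}^d|f_j(x)| .
$$
By part 1) of Lemma~2, $\|f_j\mid L_s(S(Q),\mu)\|\leq C\mathcal N(S(Q))$. It
remains to sum over $i$ and to use $K_P\leq C\sum_{i=0}^n|\xi_{P,i}|$.
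\vskip 0.3cm

Write $\mu_Q=\mu(S(Q))$. For $m=1$ we simply have
$A_Q=\mu_Q^{1/s}\bigl(\sum_{P\preceq Q}r_P\bigr)^{1/p'}$. In this case the
remaining exponents can be treated as well. Put
$$
\Theta_Q=\frac1{\mu_Q}\sum_{P\succeq Q}r_P\mu_P^{p'},\qquad
V=\sum_Pr_P\mu_P^{p'-1}\chi_{S(P)},
$$
with $\Theta_Q=0$ if $\mu_Q=0$.

\stat{Theorem~3.} Let $D$ have a separating tree, $w\in A_p(X)$, and let $\mu$ be
a finite Borel measure on $D$. Consider $i:L^1_p(D,w)\hookrightarrow L_s(D,\mu)$.

1) If $s=p$, then $i$ is bounded if and only if $\sup\Theta_Q<\infty$, and
$\|i\|\approx\sup\Theta_Q^{1/p'}$. If $\mu$ has no atoms, then $i$ is compact if
and only if $\Theta_Q\to0$.

2) If $1\leq s<p$ and $\theta=s(p-1)/(p-s)$, then boundedness and compactness of
$i$ are both equivalent to $V\in L_\theta(D,\mu)$, and
$\|i\|\approx\bigl(\int_DV^\theta d\mu\bigr)^{1/s-1/p}$.

\prf Cells with $\mu_P=0$ play no role and are omitted from all sums.

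1) Let $\phi\geq0$, let $\phi_P$ be its $\mu$-mean over $S(P)$, and put
$\phi^\sharp=\sup_P\phi_P\chi_{S(P)}$. Among the cells with $h(P)\geq N$ and
$\phi_P>t$ consider the $\preceq$-minimal ones. Their shadows are disjoint and
lie in $\{\phi^\sharp>t\}$. Hence
$$
\sum_{h(P)\geq N,\ \phi_P>t}r_P\mu_P^{p'}
\leq\mu(\{\phi^\sharp>t\})\sup_{h(Q)\geq N}\Theta_Q .
$$
Integrating against $p't^{p'-1}dt$ and using Doob's maximal inequality, we get
$$
\sum_{h(P)\geq N}r_P\Bigl(\int_{S(P)}\phi\,d\mu\Bigr)^{p'}
\leq p^{p'}\sup_{h(Q)\geq N}\Theta_Q\int_D\phi^{p'}d\mu .
$$
By duality $\|H\|_N\leq p\sup_{h(Q)\geq N}\Theta_Q^{1/p'}$, and (\ref{up}) applies.

Conversely, let $a\geq0$ have finite support in $\{P:P\succeq Q\}$. By part 2) of
Lemma~2,
$$
\sum_Pa_P\mu_P=\int_{S(Q)}Ha\,d\mu\leq C\mathcal N(S(Q))\,\|a\|\,\mu_Q^{1/p'} .
$$
Taking the supremum over $a$, we obtain $\Theta_Q^{1/p'}\leq C\mathcal N(S(Q))$.

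2) Put $b_P=r_P\mu_P^{p'-1}$, so that $r_P^{1-p}=\mu_Pb_P^{1-p}$. Let $V_N$ be the
part of the sum $V$ with $h(P)\geq N$. For $a\geq0$ supported on these cells the
H\"older inequality gives
$$
(Ha)^p\leq V_N^{p-1}\sum_Pa_P^pb_P^{1-p}\chi_{S(P)} .
$$
The last sum has $\mu$-integral $\|a\|^p$. A second application of the H\"older
inequality gives $\|H\|_N\leq(\int V_N^\theta d\mu)^{1/s-1/p}$. If
$V\in L_\theta(D,\mu)$, this tends to zero by dominated convergence.

Conversely, let $U$ be the part of the sum $V$ with $h(P)<N$. Put
$U_P=\sum_{R\preceq P}b_R$ and $t=\theta/s\geq1$. Take $a_P=b_PU_P^{t-1}$ for
$h(P)<N$ and $a_P=0$ otherwise. Since $U_P^t-(U_P-b_P)^t\leq ta_P$, we have
$Ha\geq U^t/t$. Since $p(t-1)=\theta-1$,
$$
\|a\|^p=\sum_{h(P)<N}\mu_Pb_PU_P^{\theta-1}\leq\int_DU^\theta d\mu<\infty .
$$
Part 2) of Lemma~2 now gives $(\int U^\theta d\mu)^{1/s-1/p}\leq C\|i\|$. Let
$N\to\infty$.
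\vskip 0.3cm

We return to the operator studied in [1].

\stat{Theorem~4.} Let $D$ have a separating tree and $w\in A_p(X)$. Let $A_Q$ and
$\Theta_Q$ be computed for $d\mu=w\,dx$.

1) For $m\geq1$ and $p<s<\infty$ the operator
$W^m_p(D,w)\hookrightarrow L_s(D,w)$ is bounded if and only if $\sup A_Q<\infty$.
It is compact if and only if $A_Q\to0$.

2) The operator $W^1_p(D,w)\hookrightarrow L_p(D,w)$ is compact if and only if
$\Theta_Q\to0$. The Poincar\'e inequality
\begin{equation}\label{poi}
\inf_{c\in\mathbb R}\|u-c\mid L_p(D,w)\|\leq C\|\nabla u\mid L_p(D,w)\|,
\qquad u\in W^1_p(D,w),
\end{equation}
holds if and only if $\sup\Theta_Q<\infty$. In this part the inner cells may be
deleted from the tree.

\prf Since $\|u\|_L\leq C\|u\|_W$, the conditions on the embedding operators are
sufficient by Theorems 2 and 3.

Suppose that the operator is bounded for some $s>p$, or compact for $s=p$. By
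the H\"older inequality in the first case, and by uniform integrability in the
second, there is a finite union $F$ of principal cells such that
$$
\|u\mid L_p(D\setminus F,w)\|\leq\tfrac12\|u\|_W,\qquad u\in W^m_p(D,w).
$$
Together with the last assertion of Lemma~1, this gives $\|u\|_W\leq C\|u\|_L$
for all smooth $u\in W^m_p(D,w)$. This includes the bounded functions in the
definition of $\mathcal N$. Hence $\mathcal N(D)<\infty$, and
$\mathcal N(S(Q))\to0$ if the operator is compact. Necessity follows from the
estimates of $A_Q$ and $\Theta_Q$ by $\mathcal N(S(Q))$ proved above.

Inequality (\ref{poi}) implies $\mathcal N(D)<\infty$ for $s=p$, because
$$
|c|\,w(Q_0)^{1/p}\leq\|u\mid L_p(Q_0,w)\|+\|u-c\mid L_p(D,w)\| .
$$
Conversely, if $\sup\Theta_Q<\infty$, apply Theorem~3 to $u-\pi_{Q_0}$ and use
(\ref{loc}) with $R=Q_0$.

Finally, $r_Pw(P)^{p'}=\ell_P^{p'}w(P)$. Hence $\Theta_Q=C\ell_Q^{p'}\to0$ for inner
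cells $Q$. Also, the inner cells of a principal cell $R$ contribute
$C\ell_R^{p'}w(R)\leq Cr_Rw(S(R))^{p'}$ to the sums defining $\Theta$. So they can
be deleted.
\vskip 0.3cm

If $n=2$ and the model domain in [1, Theorem~5] is finitely connected (for
example, Lipschitz), then so is each of its homeomorphic images. Theorem~4 then
decides boundedness and compactness with no condition on the homeomorphism. It
also replaces the sufficient condition for higher derivatives [1, Theorem~9] by
a criterion. In the unweighted first order case it reads as follows.

\stat{Corollary~1.} Let $D\subset\mathbb R^n$ be a bounded Gromov hyperbolic
domain, for example a bounded simply connected plane domain. Let $P,Q$ run over
the tree of Whitney cubes from Theorem~1. Then $D$ supports the $p$-Poincar\'e
inequality if and only if
$$
\sum_{P\succeq Q}\ell_P^{\frac{p-n}{p-1}}|S(P)|^{p'}\leq C|S(Q)|
\quad\text{for all }Q .
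$$
For $p<s<\infty$ the operator $W^1_p(D)\hookrightarrow L_s(D)$ is bounded if and
only if
$$
\frac1p-\frac1s\leq\frac1n\qquad\text{and}\qquad
\sup_Q|S(Q)|^{1/s}\Bigl(\sum_{P\preceq Q}\ell_P^{\frac{p-n}{p-1}}\Bigr)^{1/p'}<\infty .
$$

\prf Only the inner cells in the second assertion need comment. Put
$\delta=1-n/p+n/s$, and let $Q$ be an inner cell of a Whitney cube $R$. Then
$A_Q\geq\ell_Q^\delta$, so $\delta\geq0$ is necessary. If $\delta\geq0$, then
$$
A_Q^{p'}\leq A_R^{p'}+\sum_{R\prec P\preceq Q}\ell_P^{\delta p'}
(\ell_Q/\ell_P)^{np'/s}\leq A_R^{p'}+C\ell_R^{\delta p'} .
$$

\stat{Remark~1.} For $p<n$ and $s=np/(n-p)$ the last condition of Corollary~1
forces $|S(Q)|\leq C|Q|$. The sizes of the cubes then decrease geometrically
along branches, and $D$ is a John domain. This recovers the theorem of [15] for
Gromov hyperbolic domains. It also shows that (T4) cannot be dropped. Remove
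from the unit ball a relatively closed discrete set $E$ with
$\dist(x,E)\leq(1-|x|)^2$. The Sobolev space does not change, but the new domain
is not a John domain, so no tree of neighbouring Whitney cubes satisfies the
condition. The sufficiency parts of Theorems 2--4 do not use (T4) and apply to
every bounded domain.
\vskip 0.3cm

Consider now the cusp $H_g$, where $|x|\approx x_n$. On balls $B(x,r)$ with
$r\leq x_n/2$ the weight $|x|^\alpha$ is comparable to a constant. Integrating
over the other balls and using (\ref{ball}), we see that
$|x|^\alpha\in A_p(H_g)$ for $-\gamma<\alpha<\gamma(p-1)$.

\stat{Corollary~2.} Let $-\gamma<\alpha<\gamma(p-1)$, $\beta>-\gamma$ and
$1<p<s<\infty$. The operator
$W^m_p(H_g,|x|^\alpha)\hookrightarrow L_s(H_g,|x|^\beta)$ is bounded if and only if
$$
\delta_1=m-\frac np+\frac ns\geq0\qquad\text{and}\qquad
\delta_2=m-\frac{\alpha+\gamma}p+\frac{\beta+\gamma}s\geq0 .
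$$
It is compact if and only if both inequalities are strict.

\prf Use the tree of case 3) of Theorem~1, for which $t_k=2^{-k}$ and
$K_P\approx\ell_P^{m-1}$ on $S(P)$. For a cell $Q\subset P_k$ we have
$w(Q)\approx t_k^\alpha|Q|$ and $\mu_Q\approx t_k^\beta|Q|$. Therefore
$$
A_Q^{p'}\approx\sum_{P\preceq Q}e_P^{p'}(\mu_Q/\mu_P)^{p'/s},\qquad
e_Q=\ell_Q^m\,t_k^{\beta/s-\alpha/p}|Q|^{1/s-1/p} .
$$
The ratio $\mu_Q/\mu_P$ decays exponentially in $h(Q)-h(P)$. So $A_Q$ is bounded
(tends to zero) if and only if $e_Q$ is bounded (tends to zero). By
(\ref{cell}), $|Q|\geq c(\ell_Q/t_k)^nt_k^\gamma$, whence
$$
e_Q\leq C(\ell_Q/t_k)^{\delta_1}t_k^{\delta_2}.
$$
The two sides are comparable if $Q=P_k$ or $Q\subset P_0$. By Theorem~2 this
proves the assertion for $L^m_p(H_g,|x|^\alpha)$. Taking $\beta=\alpha$ and $s$
close to $p$, we see that the norms $\|\cdot\|_L$ and $\|\cdot\|_W$ are equivalent.
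\vskip 0.3cm

Theorems 6 and 8 of [1] concern the case $m=1$, $\delta_2>0$. The local
restriction on $\delta_1$ does not appear there; for $\beta=\alpha$ it has to be
added when $\alpha+\gamma<n$. Limiting exponents on peaks were studied in
[6--8], and we give Corollary~2 as an illustration. On the same cusps
Theorems 2 and 3 allow every $w\in A_p(H_g)$ and every finite measure.

\stat{Remark~2.} The operator $W^m_p(D,w)\hookrightarrow L_s(D,w)$ is always
bounded for $s\leq p$. For $s<p$ it is always compact, by the local Rellich
theorem and Vitali's theorem. So on domains with a separating tree the only
question about it that we leave open is compactness for $m\geq2$, $s=p$. For
general $\mu$ we have no criterion when $m\geq2$, $s\leq p$. We also do not claim a
criterion on an anisotropic cusp for those weights of $A_p(\mathbb R^n)$ which
do not belong to $A_p(H_g)$.

\head{4.~Limiting embeddings for general domains}

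In this section no tree is assumed. Let $\Omega$ be an embedding domain in the
sense of [1]. We use only that $\Omega$ is a bounded domain and that, with
$n'=n/(n-1)$,
\begin{equation}\label{iso}
\inf_{c\in\mathbb R}\|v-c\mid L_{n'}(\Omega)\|\leq C\|\nabla v\mid L_1(\Omega)\| .
\end{equation}
Let $w$ be a Borel weight on $D$ and let $\varphi:\Omega\to D$ be a homeomorphism
of class $W^1_{1,\loc}(\Omega)$. Put
$$
\rho(x)=|J(x,\varphi)|\,w(\varphi(x)),\qquad
\sigma(x)=\bigl(|D\varphi(x)|^p/\rho(x)\bigr)^{1/(p-1)} .
$$
As in [1], we suppose that $D\varphi=0$ almost everywhere on $\{\rho=0\}$, and we
set $\sigma=0$ there. Denote decreasing rearrangements by $\sigma^*,\rho^*$. For a
nonzero finite Borel measure $\mu$ on $D$ and $0<t\leq|\Omega|$ put
$$
\Phi(t)=\sup_{|E|\leq t}\mu(\varphi(E)),\qquad
\Psi(t)=\int\limits_0^{|\Omega|}\frac{\sigma^*(\tau)\,d\tau}{(t+\tau)^{p'/n'}},
\qquad F=\Phi^{1/s}\Psi^{1/p'},
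$$
where $E$ runs over Borel subsets of $\Omega$. The next proof uses Maz'ya's
truncation method [5]. Rearrangement conditions of this type for weighted
Poincar\'e inequalities appear in [30].

\stat{Theorem~5.} Let $1<p\leq s<\infty$. The operator
$W^1_p(D,w)\hookrightarrow L_s(D,\mu)$ is bounded if $F$ is bounded. It is compact
if, in addition, $F(t)\to0$ as $t\to0$.

\prf Since $F(|\Omega|)<\infty$, we have $\sigma\in L_1(\Omega)$. Since $\varphi$
is not constant, neither $\rho$ nor $\sigma$ vanishes almost everywhere. Let $u$
be smooth with $\|u\|_W\leq1$. Put $v=u\circ\varphi$ and
$G=\rho^{1/p}\,|\nabla u|\circ\varphi$. By the chain rule and the change of
variable inequality,
$$
|\nabla v|\leq\sigma^{1/p'}G,\qquad\int_\Omega G^p\,dx\leq1,\qquad
\int_\Omega|v|^p\rho\,dx\leq1 .
$$
Thus $\|\nabla v\mid L_1(\Omega)\|\leq C$. If $c$ is a median of $v$, then
$\|v-c\mid L_1(\Omega)\|\leq C$ by (\ref{iso}). Considering a fixed set of positive
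measure on which $\rho$ is bounded away from zero, we get $|c|\leq C$.

Put $v_+=(v-c)_+$ and $\nu(t)=|\{v_+\geq t\}|\leq|\Omega|/2$ for $t>0$. For the
integers $k$ with $2^{k+1}<\sup v_+$ put
$$
\Omega_k=\{2^k<v_+\leq2^{k+1}\},\qquad\nu_k=\nu(2^{k+1})>0 .
$$
By (\ref{iso}), for almost every $t>0$ the perimeter of $\{v_+>t\}$ in $\Omega$
is at least $\nu(t)^{1/n'}/C$. The coarea formula gives
$$
2^k\leq C\int\limits_{\Omega_k}\frac{|\nabla v|\,dx}{\nu(v_+)^{1/n'}}
\leq C\|G\mid L_p(\Omega_k)\|
\biggl(\int\limits_{\Omega_k}\frac{\sigma\,dx}{\nu(v_+)^{p'/n'}}\biggr)^{1/p'} .
$$
On $\Omega_k$ we have $\nu(v_+)\geq\nu_k$, and the subset where
$\nu(v_+)\leq\tau$ has measure at most $\tau$. By the Hardy--Littlewood
rearrangement inequality the last integral is at most $C\Psi(\nu_k)$. Since
$s\geq p$, for every integer $N$
\begin{multline*}
\int\limits_{\{u-c>2^{N+1}\}}(u-c)^s\,d\mu\leq C\sum_{k\geq N}2^{ks}\Phi(\nu_k)\\
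\leq C\sum_{k\geq N}F(\nu_k)^s\|G\mid L_p(\Omega_k)\|^s
\leq C\sup_{k\geq N}F(\nu_k)^s .
\end{multline*}
The same argument applies to $c-u$. Letting $N\to-\infty$, we obtain boundedness.

Suppose that $F(t)\to0$. Since $\nu_k\leq C2^{-k}$, the same estimate shows that
the functions $|u|^s$ are uniformly $\mu$-integrable. The functions $v$ are
bounded in $W^1_1(\Omega)$, so every sequence of them has a subsequence
converging in measure. Also $\Phi(t)\to0$, because
$\Psi\geq\Psi(|\Omega|)>0$. Hence the corresponding functions $u$ form a Cauchy
sequence in $\mu$-measure. By Vitali's theorem they converge in $L_s(D,\mu)$.

\stat{Corollary~3.} Let $\varphi$ have the Luzin $N$-property, and let $q<n$ and
$1\leq q\leq p\leq s\leq r\leq nq/(n-q)$. Put $a=q(p-1)/(p-q)$ and $b=r/(r-s)$.

1) If $\sigma\in L_a(\Omega)$, $\rho\in L_b(\Omega)$, and $a,b$ are not both
infinite, then the operator $W^1_p(D,w)\hookrightarrow L_s(D,w)$ is compact.

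2) If $q>1$, $\sigma^*(t)=O(t^{-1/a})$ and $\rho^*(t)=O(t^{-1/b})$, then this
operator is bounded.

\prf By the $N$-property, $\Phi(t)=\int_0^t\rho^*$. Note that $1-1/b=s/r$ and
$1-1/a=p'(1-1/q)<p'/n'$. In case 2) integration gives
$$
\Phi(t)^{1/s}=O(t^{1/r}),\qquad\Psi(t)^{1/p'}=O(t^{1/n-1/q}).
$$
Since $1/r+1/n-1/q\geq0$, the function $F$ is bounded. In case 1) at least one of
these two estimates holds with $o$ in place of $O$, because
$f^*(t)=o(t^{-1/e})$ for $f\in L_e$, $e<\infty$. When $q=1$ we have $a=1$, and
$t^{p'/n'}\Psi(t)\to0$ directly by dominated convergence. Thus $F(t)\to0$.
\vskip 0.3cm

The integrability conditions in 1) are those of [1, Theorem~5], where compactness
is obtained only for $r<nq/(n-q)$. (The $N$-property is implicit in [1] and is
stated in [3].) It follows also that no homeomorphism satisfying 1) can reach
the limiting exponent of Corollary~2 with $m=1$ and $\beta=\alpha$, since that
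embedding is not compact.

\head{5.~Solvability of the degenerate Neumann problem}

Let $D$ have a separating tree and $w\in A_2(X)$. Consider the equation
$-\dv(w\nabla u)=fw$ in $D$ with the Neumann boundary condition. A weak solution
is a function $u\in W^1_2(D,w)$ such that
$$
\int\limits_D\nabla u\cdot\nabla\phi\;w\,dx=\int\limits_Df\phi\,w\,dx
\qquad\text{for all }\phi\in W^1_2(D,w).
$$
With $P,Q$ running over principal cells, put
$$
\Theta_Q=\frac1{w(S(Q))}\sum_{P\succeq Q}\frac{\ell_P^2\,w(S(P))^2}{w(P)} .
$$

\stat{Theorem~6.} A weak solution exists for every $f\in L_2(D,w)$ with
$\int_Dfw\,dx=0$ if and only if $\sup\Theta_Q<\infty$. The spectrum of the problem
is discrete if and only if $\Theta_Q\to0$.

\prf The closed form $\int_D|\nabla u|^2w\,dx$ on $W^1_2(D,w)$ defines a
nonnegative self-adjoint operator in $L_2(D,w)$, whose kernel consists of
constants. The stated solvability means that its range is closed. This holds if
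and only if $0$ is isolated in the spectrum, that is, if and only if (\ref{poi})
holds with $p=2$. The spectrum is discrete if and only if the embedding
$W^1_2(D,w)\hookrightarrow L_2(D,w)$ is compact. Both assertions now follow from
Theorem~4.

\vskip 0.5cm
\centerline{REFERENCES}

\begin{enumerate}
\item Gol'dshtein V., Ukhlov A. {\it Weighted Sobolev spaces and embedding
theorems.}// Trans. Amer. Math. Soc. -- 2009. -- V.~361. -- P.~3829--3850;
arXiv:math/0703725.

\item Gol'dshtein V., Gurov L. {\it Applications of change of variables operators
for exact embedding theorems.}// Integral Equations Operator Theory -- 1994. --
V.~19. -- P.~1--24.

\item Garain P., Pchelintsev V., Ukhlov A. {\it On $(p,q)$-eigenvalues of the
weighted $p$-Laplace operator in outward H\"older cuspidal domains.}//
arXiv:2311.08895.

\item Menovschikov A., Ukhlov A. {\it Nonlinear Neumann eigenvalues in outward
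cuspidal domains with weighted measure.}// arXiv:2502.18103.

\item Maz'ya V. {\it Sobolev spaces with applications to elliptic partial
differential equations.} -- Berlin: Springer, 2011.

\item Maz'ya V., Poborchi S. {\it Differentiable functions on bad domains.} --
Singapore: World Scientific, 1997.

\item Besov O.~V. {\it Embedding of a weighted Sobolev space and properties of
the domain.}// Proc. Steklov Inst. Math. -- 2015. -- V.~289. -- P.~96--103.

\item Besov O.~V. {\it Conditions for embeddings of Sobolev spaces on a domain
with anisotropic peak.}// Proc. Steklov Inst. Math. -- 2022. -- V.~319. --
P.~43--55.

\item Hurri R. {\it Poincar\'e domains in $\mathbb R^n$.}// Ann. Acad. Sci. Fenn.
Ser. A I Math. Dissertationes -- 1988. -- V.~71.

\item Smith W., Stegenga D.~A. {\it H\"older domains and Poincar\'e domains.}//
Trans. Amer. Math. Soc. -- 1990. -- V.~319. -- P.~67--100.

\item Koskela P., Onninen J., Tyson J.~T. {\it Quasihyperbolic boundary
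conditions and Poincar\'e domains.}// Math. Ann. -- 2002. -- V.~323. --
P.~811--830.

\item Vasil'eva A.~A. {\it An embedding theorem for weighted Sobolev classes on a
John domain: case of weights that are functions of a distance to a certain
$h$-set.}// arXiv:1305.2497.

\item L\'opez-Garc\'{\i}a F., Ojea I. {\it Weighted discrete Hardy inequalities
on trees and applications.}// arXiv:2108.11624.

\item Evans W.~D., Harris D.~J. {\it Fractals, trees and the Neumann
Laplacian.}// Math. Ann. -- 1993. -- V.~296. -- P.~493--527.

\item Buckley S., Koskela P. {\it Sobolev--Poincar\'e implies John.}// Math. Res.
Lett. -- 1995. -- V.~2. -- P.~577--593.

\item Buckley S., Koskela P. {\it Criteria for imbeddings of Sobolev--Poincar\'e
type.}// Internat. Math. Res. Notices -- 1996. -- N.~18. -- P.~881--901.

\item Jiang R., Kauranen A., Koskela P. {\it Solvability of the divergence
equation implies John via Poincar\'e inequality.}// arXiv:1307.1340.

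\item Arcozzi N., Rochberg R., Sawyer E. {\it Carleson measures for analytic
Besov spaces.}// Rev. Mat. Iberoamericana -- 2002. -- V.~18. -- P.~443--510.

\item Hedberg L.~I., Wolff T.~H. {\it Thin sets in nonlinear potential theory.}//
Ann. Inst. Fourier -- 1983. -- V.~33. -- N.~4. -- P.~161--187.

\item Bojarski B. {\it Remarks on Sobolev imbedding inequalities.}// Lecture
Notes in Math. -- 1988. -- V.~1351. -- P.~52--68.

\item Shvartsman P., Zobin N. {\it On planar Sobolev $L^m_p$-extension
domains.}// arXiv:1410.3100.

\item Cascante C., Ortega J.~M., Verbitsky I.~E. {\it Trace inequalities of
Sobolev type in the upper triangle case.}// Proc. London Math. Soc. -- 2000. --
V.~80. -- P.~391--414.

\item Christ M., Kiselev A. {\it Maximal functions associated to filtrations.}//
J. Funct. Anal. -- 2001. -- V.~179. -- P.~409--425.

\item Calder\'on A.~P. {\it Inequalities for the maximal function relative to a
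metric.}// Studia Math. -- 1976. -- V.~57. -- P.~297--306.

\item Bonk M., Heinonen J., Koskela P. {\it Uniformizing Gromov hyperbolic
spaces.}// Ast\'erisque -- 2001. -- V.~270.

\item Koskela P., Rajala T., Zhang Y.~R.-Y. {\it A density problem for Sobolev
spaces on Gromov hyperbolic domains.}// arXiv:1605.08260.

\item Balogh Z.~M., Buckley S.~M. {\it Geometric characterizations of Gromov
hyperbolicity.}// Invent. Math. -- 2003. -- V.~153. -- P.~261--301.

\item Bridson M.~R., Haefliger A. {\it Metric spaces of non-positive curvature.}
-- Berlin: Springer, 1999.

\item L\'opez-Garc\'{\i}a F. {\it Weighted Korn inequalities on John domains.}//
Studia Math. -- 2018. -- V.~241. -- P.~17--39.

\item Cianchi A., Edmunds D.~E., Gurka P. {\it On weighted Poincar\'e
inequalities.}// Math. Nachr. -- 1996. -- V.~180. -- P.~15--41.
\end{enumerate}

\end{document}
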